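\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Nilsystems do not decide convergence]{Nilsystems do not decide the convergence of ergodic averages along arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

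\begin{abstract}
An integer sequence is good for the mean ergodic theorem as soon as it is good for circle rotations. Frantzikinakis, Johnson, Lesigne, and Wierdl conjectured that nilsystems play the same role for multiple ergodic averages along arithmetic progressions. We disprove this for every length $\ell\geq 2$. We construct a sequence along which the averages of all nilsequences converge, as do all multiple averages of length $\ell-1$, while averages of length $\ell$ diverge in a weakly mixing system. Its growth can be slower than any prescribed superlinear function, which is optimal. The sequence also fails to be good for recurrence along $\ell$-term progressions, although it has the same limits on all nilsystems as a sequence that is good for multiple convergence and recurrence in every system. The main ingredient is a mean convergence theorem for averages over integers whose digits are spread across many scales.
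\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Furstenberg's proof \cite{Fu77} of Szemer\'edi's theorem rests on the case $a(n)=n$ of the averages
\begin{equation}\label{E:AP}
\frac1N\sum_{n=1}^N T^{a(n)}f_1\cdot T^{2a(n)}f_2\cdots T^{\ell a(n)}f_\ell ,
\end{equation}
where $(X,\mu,T)$ is a system\footnote{A \emph{system} is a Lebesgue probability space with an invertible measure preserving transformation.} and $f_1,\ldots,f_\ell\in L^\infty(\mu)$. Host and Kra \cite{HK05} and Ziegler \cite{Zi07} proved mean convergence in this case by a reduction to rotations on nilmanifolds. Many other sequences have since been treated (see \cite{Fr16}), usually in two steps. The special form of $a$ is used to show that a Gowers-Host-Kra seminorm controls the averages, and the sequence is then studied on nilsystems. For $\ell=1$ the first step can be skipped, because the spectral theorem reduces every sequence to circle rotations. It is natural to ask if it can always be skipped.

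\begin{question}\label{Q:1}
If the averages \eqref{E:AP} converge in the mean for every nilsystem, do they converge in the mean for every system?
\end{question}

A positive answer was conjectured by Frantzikinakis, Johnson, Lesigne, and Wierdl \cite[Conjecture~3]{FJLW10}, and a more general form of the conjecture is \cite[Problem~3]{Fr16}. Frantzikinakis and Kuca \cite{FK} considered a variant in which the limit is prescribed, and proved it for sequences that are good for seminorm control. Should the answer be negative, one could still hope for a criterion that takes into account the values of the limits on nilsystems.

\begin{question}\label{Q:2}
Do the limits of averages along $a$ on nilsystems determine whether $a$ is good for multiple convergence, or for multiple recurrence, in general systems?
\end{question}

We answer both questions in the negative for every $\ell\geq2$. This remains so if nilsystems of every step are allowed, and if $a(n)/n$ is required to grow more slowly than a given function tending to infinity. When $a$ is increasing and $a(n)/n$ is bounded, the answer to Question~\ref{Q:1} is positive.

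The construction has two parts. On the set of integers with small digits in a mixed base, any polynomial phase of degree $\ell$ in the digits is a correlation sequence of length $\ell$. These phases are so numerous that some of them are orthogonal to all nilsequences of a given complexity. This idea is due to Bri\"et and Green \cite{BG22}. It lets us pass to subsets on which a correlation sequence oscillates, without changing the average of any nilsequence. But it is of no use for Question~\ref{Q:1} unless the averages of \emph{all} nilsequences over the set of integers with small digits converge in the first place. This is the main difficulty, since a nilsequence can be tuned to the size of each digit separately. We overcome it by choosing the size of each digit at random among many scales. The multiple averages then converge in every system (Theorem~\ref{T:key}), even though no seminorm controls them.

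\section{Definitions of the good properties}

\subsection{Convergence and recurrence}
\begin{definition}[Convergence]
A sequence $a\colon\N\to\Z$ is \emph{good for $\ell$-convergence} for the system $(X,\mu,T)$ if the averages
$\frac1N\sum_{n=1}^N T^{k_1a(n)}f_1\cdots T^{k_\ell a(n)}f_\ell$
converge in $L^2(\mu)$ for all $k_1,\ldots,k_\ell\in\Z$ and $f_1,\ldots,f_\ell\in L^\infty(\mu)$. It is \emph{good for convergence of $r$ commuting transformations} if
\begin{equation}\label{E:comm}
\frac1N\sum_{n=1}^N T_1^{a(n)}f_1\cdots T_r^{a(n)}f_r
\end{equation}
converges in $L^2(\mu)$ whenever $T_1,\ldots,T_r$ are commuting invertible measure preserving transformations of a probability space $(X,\mu)$ and $f_1,\ldots,f_r\in L^\infty(\mu)$.
\end{definition}

In contrast with the terminology of \cite{FK}, the value of the limit is not part of the definition.

\begin{definition}[Averaged recurrence]
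The sequence $a$ is \emph{good for averaged recurrence} for the commuting transformations $T_1,\ldots,T_r$ if, whenever $\mu(A)>0$,
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu(A\cap T_1^{-a(n)}A\cap\cdots\cap T_r^{-a(n)}A)>0 .
$$
\end{definition}

\subsection{Nilsequences and equidistribution}
Let $G$ be an $s$-step nilpotent Lie group, $\Gamma$ a discrete cocompact subgroup, and $X=G/\Gamma$. The action of an element $g\in G$ on $X$, with the Haar measure $m_X$, is an \emph{$s$-step nilsystem}. A sequence $\psi(n)=F(g^nx)$ with $F\in C(X)$ and $x\in X$ is an \emph{$s$-step nilsequence}. A \emph{horizontal character} is a continuous homomorphism $\chi\colon G\to\T$ that vanishes on $\Gamma$.

\begin{definition}[Diophantine equidistribution]
Let $G$ be connected and simply connected. We call $g\in G$ \emph{Diophantine} if $\chi(g)$ is irrational and not a Liouville number for every non-trivial horizontal character $\chi$. The sequence $a$ is \emph{good for Diophantine equidistribution} if it is equidistributed modulo every positive integer, and $(g^{a(n)}x)$ is equidistributed in $X=G/\Gamma$ for every such $G$, every Diophantine $g$, and every $x\in X$.
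\end{definition}

Almost every element of $G$ is Diophantine.

\section{Main results}

\subsection{Mean convergence along arithmetic progressions}
The model for this subsection is the following consequence of the spectral theorem.

\begin{theorem*}
A sequence $a$ is good for $1$-convergence for all systems if and only if the averages $\frac1N\sum_{n=1}^Ne^{2\pi i a(n)t}$ converge for every $t\in\R$.
\end{theorem*}

Its proposed extension to longer progressions reads as follows.

\begin{conjecture*}[Frantzikinakis-Johnson-Lesigne-Wierdl \cite{FJLW10}]
For $\ell\in\N$ and $a\colon\N\to\Z$, the following are equivalent:
\begin{enumerate}[(i)]
\item $a$ is good for $\ell$-convergence for all systems.
\item $a$ is good for $\ell$-convergence for all $\ell$-step nilsystems.
\item The averages $\frac1N\sum_{n=1}^N\psi(a(n))$ converge for every $\ell$-step nilsequence $\psi$.
\end{enumerate}
\end{conjecture*}

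Our first result shows that for $\ell\geq2$, properties (ii) and (iii) do not imply (i).

\begin{theorem}[Failure of the nilsystem criterion]\label{T:main}
Let $\ell\geq2$ and let $\omega\colon\N\to(0,\infty)$ tend to infinity. There is a strictly increasing $a\colon\N\to\N$, with $a(n)\leq n\,\omega(n)$ for all large $n$, that has the following properties.
\begin{enumerate}[(i)]
\item The averages $\frac1N\sum_{n=1}^N\psi(a(n))$ converge for every nilsequence $\psi$, of any step.
\item The sequence $a$ is good for convergence of $\ell-1$ commuting transformations.
\item There are a weakly mixing system $(X,\mu,T)$ and $f_1,\ldots,f_\ell\in L^\infty(\mu)$ for which the averages \eqref{E:AP} do not converge weakly in $L^2(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ If $F_1,\ldots,F_r$ are continuous on a nilmanifold, then $F_1(g_1^nx)\cdots F_r(g_r^nx)$ is a nilsequence. So (i) gives convergence at every point for multiple averages of any length on any nilsystem. By approximation, $a$ is good for $r$-convergence for all nilsystems and all $r$.

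$\bullet$ The sequences $a,2a,\ldots,\ell a$ are therefore also a counterexample to the criterion proposed in \cite[Problem~3]{Fr16}, and a single transformation witnesses this.

$\bullet$ By (ii), the conjecture is not repaired by assuming in addition that all shorter averages converge in all systems.
\end{remarks}

The growth in Theorem~\ref{T:main} cannot be improved. This is essentially known from the theory of weighted averages \cite{HK09,FH18}, and we include the short proof.

\begin{proposition}[Sequences of linear growth]\label{P:linear}
Let $\ell\geq2$ and let $a\colon\N\to\N$ be strictly increasing with $a(n)=O(n)$. If $\frac1N\sum_{n=1}^N\psi(a(n))$ converges for every $\ell$-step nilsequence $\psi$, then $a$ is good for $\ell$-convergence for all systems.
\end{proposition}

\subsection{Two sequences that nilsystems cannot tell apart}
The next result answers Question~\ref{Q:2}.

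\begin{theorem}[Limits on nilsystems do not decide]\label{T:pair}
The sequence $a$ of Theorem~\ref{T:main} can be chosen to be a subsequence of positive relative density of a strictly increasing sequence $b\colon\N\to\N$, in such a way that the following hold.
\begin{enumerate}[(i)]
\item The sequence $b$ is good for convergence and for averaged recurrence, for any number of commuting transformations.
\item The averages along $a$ and along $b$ have the same limit for every nilsequence. The same is true of the averages \eqref{E:comm} with $r=\ell-1$.
\item Both sequences are good for Diophantine equidistribution.
\item The system of Theorem~\ref{T:main}(iii) contains a set $A$ with $\mu(A)>0$ such that
$$
\mu(A\cap T^{-a(n)}A\cap\cdots\cap T^{-\ell a(n)}A)=0\quad\text{for every } n\in\N .
$$
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ By (i) and (ii), $a$ is good for averaged recurrence along progressions of every length in all nilsystems, and for any $\ell-1$ commuting transformations. Alweiss \cite{Alw25} constructed a set that meets every nil-Bohr set and is not a set of topological $2$-recurrence (see also \cite{Gr26}). Property (iv) concerns only measurable recurrence. On the other hand, our returns in nilsystems have positive frequency, and the density of our set decays arbitrarily slowly.

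$\bullet$ We do \emph{not} settle Conjectures~1 and~2 of \cite{FK}, the second of which comes from \cite{FLW09}. They assume equidistribution for every ergodic nilrotation on the relevant nilmanifolds, and our sequences fail to be equidistributed for some Liouville rotations of the circle (see the end of Section~\ref{S:construction}). What (iii) shows is that in both conjectures it is not enough to assume Diophantine equidistribution, even together with convergence and averaged recurrence in all nilsystems. Conjectures~3 and~4 of \cite{FK} were disproved by Shalom \cite{Sh26} by a different method.
\end{remarks}

\subsection{Key convergence result}\label{SS:key}
Let $(P_i)$ and $(Q_i)$ be any sequences of positive integers. For $i\in\N$ and $s\in\{1,\ldots,2^i\}$, put
$$
R_i(s):=2^{is}P_i,\qquad R_i:=R_i(2^i).
$$
Let $\kappa_i$ be the law of the integer obtained by choosing $s$ uniformly from $\{1,\ldots,2^i\}$ and then choosing an integer uniformly from $[0,R_i(s))$. For an integer $1\leq t\leq R_i$, let $\rho_{i,t}$ be the law of
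$$
d_1Q_1+\cdots+d_iQ_i ,
$$
where the \emph{digits} $d_j$ are independent, $d_j$ has law $\kappa_j$ for $j<i$, and $d_i$ has law $\kappa_i$ conditioned on $[0,t)$. We write $\rho_i:=\rho_{i,R_i}$.

\begin{theorem}[Convergence for digits on many scales]\label{T:key}
Let $T_1,\ldots,T_r$ be commuting invertible measure preserving transformations of $(X,\mu)$.
\begin{enumerate}[(i)]
\item For all $f_1,\ldots,f_r\in L^\infty(\mu)$, the averages $\sum_n\rho_{i,t}(n)\,T_1^nf_1\cdots T_r^nf_r$ converge in $L^2(\mu)$ as $i\to\infty$, uniformly in $t$, to a limit that does not depend on $t$.
\item If $\mu(A)>0$, then $\lim_{i\to\infty}\sum_n\rho_i(n)\,\mu(A\cap T_1^{-n}A\cap\cdots\cap T_r^{-n}A)>0$.
\end{enumerate}
\end{theorem}

For $r=1$, the spectral theorem turns (i) into a statement about infinite products of Fourier coefficients. Sequences that are good for single averages and have uncountably many non-zero limiting Fourier coefficients were constructed by Cuny and Parreau \cite{CP}. For $r\geq2$ we use the reduction step from Walsh's proof of norm convergence \cite{Wa12}. It requires each measure to be almost invariant under translation by points in the support of the previous ones, and the measures $\rho_i$ are far from having this property. However, enlarging the ranges of all late digits by one scale barely changes their joint law. So any fixed number of the $\rho_i$ can be written, after removing finitely many digits, as averages of random measures that do have the property with high probability.

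\subsection{Further directions}
Without the spacers in Section~\ref{SS:system} (and with $Q_{i+1}=M_iQ_i$), the system in Theorem~\ref{T:main}(iii) becomes a circle extension of an odometer. So the following replacement for the conjecture is not ruled out.

\begin{question}
If $a$ is good for $\ell$-convergence for all distal systems, is it good for $\ell$-convergence for all systems?
\end{question}

\section{Notation and background on nilsequences}

\subsection{Notation}
We let $[N]:=\{1,\ldots,N\}$, $e(t):=e^{2\pi it}$, and $\T:=\R/\Z$, and we write $\norm{t}$ for the distance from $t$ to the nearest integer. Intervals such as $[0,R)$ are intervals of integers. If $\nu$ is a finitely supported measure on $\Z$ and $v$ is a scalar or vector valued sequence, we let $\nu(v):=\sum_n\nu(n)v(n)$ and $\norm{\nu}_1:=\sum_n|\nu(n)|$.

Let $n_1,\ldots,n_s$ be independent finitely supported random variables, and let $n_j^0,n_j^1$ be independent copies of them. The \emph{box norm} of a function $u(n_1,\ldots,n_s)$ is given by
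$$
\norm{u}_\square^{2^s}:=\E\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{|\epsilon|}u(n_1^{\epsilon_1},\ldots,n_s^{\epsilon_s}),
$$
where $\mathcal C$ is complex conjugation. If each $b_j$ is $1$-bounded and does not depend on $n_j$, then $s$ applications of the Cauchy-Schwarz inequality give
\begin{equation}\label{E:box}
|\E\, u\, b_1\cdots b_s|\leq\norm{u}_\square .
\end{equation}

If $p$ is prime and $q$ is a non-zero $s$-linear form over $\Z/p\Z$, then for independent uniformly distributed vectors $v_1,\ldots,v_s$ we have
\begin{equation}\label{E:bias}
|\E\, e(q(v_1,\ldots,v_s)/p)|\leq s/p .
\end{equation}
Indeed, the average is the probability that the linear form $q(v_1,\ldots,v_{s-1},\cdot)$ vanishes, and one of its coefficients is a non-zero polynomial of degree $s-1$.

\subsection{Nilsequences}
We use three known facts.
\begin{enumerate}[(N1)]
\item Every nilsequence can be written as $F(g^nx)$ on a nilmanifold $G/\Gamma$ with $G$ connected and simply connected \cite[\S1.11]{Le05a}. By Mal'cev's theory, there are countably many such pairs $(G,\Gamma)$ up to isomorphism.
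\item Every nilsequence is a uniform limit of linear combinations of sequences of the form $\int f_0\cdot T_1^nf_1\cdots T_r^nf_r\,d\mu$, with commuting $T_j$ and bounded $f_j$ \cite[Proposition~2.4]{Fr15}.
\item Let $G$ be connected and simply connected, $F\in C(G/\Gamma)$, and $\varepsilon>0$. There are $C>0$ and a finite set of non-trivial horizontal characters with the following property. If $|\E_{d\in[0,R)}F(g^dx)-\int F\,dm_X|>\varepsilon$ for some $g,x,R$, then $\norm{\chi(g)}\leq C/R$ for one of these characters $\chi$ \cite[Theorem~2.9]{GT12}.
\end{enumerate}

The next lemma says that there are few nilsequences. Bounds of this kind were used in \cite{Al20,BG22}.

\begin{lemma}[Counting nilsequences]\label{L:net}
There are shift invariant families $\CF_1\subset\CF_2\subset\cdots$ of $1$-bounded nilsequences and integers $C_k\geq1$ such that:
\begin{enumerate}[(i)]
\item every $1$-bounded nilsequence is a uniform limit of members of $\bigcup_k\CF_k$;
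\item for every $N\geq2$ there is a set of at most $N^{C_k}$ $1$-bounded sequences such that every member of $\CF_k$ is within $1/k$ of one of them, uniformly on $[0,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G$ connected and simply connected, a $1$-bounded $F\in C(G/\Gamma)$, and a compact $K\subset G$, consider the shift invariant family of sequences $F(g^nx)$ with $g\in K$ and $x\in G/\Gamma$. By (N1) and separability, countably many such families suffice for (i). Let $\CF_k$ be the union of the first $k$ of them.

It is enough to prove (ii) for a single family. Write $x=h\Gamma$, with $h$ in a fixed compact set. In exponential coordinates, $\tilde g^n\tilde hh^{-1}g^{-n}$ is a polynomial in $(n,g,h,\tilde g,\tilde h)$, and it is the identity when $(\tilde g,\tilde h)=(g,h)$. If the two pairs are at distance $\eta$ and $0\leq n<N$, this element is therefore at distance $O(N^C\eta)$ from the identity, for some constant $C$. It maps $g^nh\Gamma$ to $\tilde g^n\tilde h\Gamma$. Since $F$ is uniformly continuous, a $cN^{-C}$-net of pairs $(g,h)$, with $c$ small, gives the required set.
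\end{proof}

\section{Preliminary results}

Throughout this section and the next, $T_1,\ldots,T_r$ are commuting invertible measure preserving transformations of $(X,\mu)$, the functions $f_1,\ldots,f_r$ are $1$-bounded, and
$$
v(n):=T_1^nf_1\cdots T_r^nf_r .
$$

We call finitely supported probability measures $\nu_1,\ldots,\nu_J$ on $\Z$ \emph{$\delta$-nested} if
$$
\norm{\nu_{j'}(\cdot+n)-\nu_{j'}}_1\leq\delta\quad\text{whenever } j<j' \text{ and } \nu_j(n)>0 .
$$
The following lemma combines Walsh's reduction \cite{Wa12} with an almost orthogonality argument. For averages over intervals, stronger norm-variation estimates are proved in \cite{DDRST}, but we need arbitrary nested measures.

\begin{lemma}[Few jumps]\label{L:jumps}
If $0\leq\delta\leq1$ and $\nu_1,\ldots,\nu_J$ are $\delta$-nested, then
$$
\frac1J\sum_{j=1}^{J-1}\norm{\nu_{j+1}(v)-\nu_j(v)}_{L^2(\mu)}\leq C(r)\,(J^{-1}+\delta)^{4^{-r}} .
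$$
\end{lemma}

\begin{proof}
Fix the measures, and let $E_r$ be the supremum of the left side over all choices of $r$ commuting transformations and $1$-bounded functions. Since $E_0=0$, it suffices to show that
\begin{equation}\label{E:rec}
E_r^4\leq 48J^{-1}+16E_{r-1}+32\delta .
\end{equation}
Put $\lambda_j:=\nu_{j+1}-\nu_j$, $u_j:=\lambda_j(v)$, and
$$
\CD_j:=\sum_m\lambda_j(m)\,T_1^{-m}\Big(u_j\prod_{i=2}^rT_i^m\overline{f_i}\Big).
$$
Then $|u_j|\leq2$ and $|\CD_j|\leq4$, and for every bounded $g$ we have
\begin{equation}\label{E:dual}
\langle g,\CD_j\rangle=\Big\langle\sum_n\lambda_j(n)\,T_1^ng\prod_{i=2}^rT_i^nf_i,\ u_j\Big\rangle .
\end{equation}
Taking $g=f_1$ gives
\begin{equation}\label{E:energy}
\sum_j\norm{u_j}_2^2\leq\Big\Vert\sum_j\CD_j\Big\Vert_2 .
\end{equation}

Let $j'\geq j+2$ and $\lambda_j(n)\neq0$. In the sum defining $T_1^n\CD_{j'}$, replace $m$ by $m+n$. Since the measures are nested, up to a pointwise error of at most $4\delta$ we get
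$$
T_1^n\CD_{j'}\cdot\prod_{i=2}^rT_i^nf_i\approx\sum_m\lambda_{j'}(m)\,T_1^{-m}u_{j'}\cdot\prod_{i=2}^rT_i^ng_{i,m},
\qquad g_{i,m}:=f_i\cdot T_1^{-m}T_i^m\overline{f_i} .
$$
The functions $g_{i,m}$ are $1$-bounded and depend neither on $n$ nor on $j$. Hence \eqref{E:dual} with $g=\CD_{j'}$, and the definition of $E_{r-1}$ applied for each $m$, give
$$
\sum_{j\leq j'-2}|\langle\CD_{j'},\CD_j\rangle|\leq2\,(4JE_{r-1}+8J\delta).
$$
The pairs with $|j-j'|\leq1$ contribute at most $48J$ to $\Vert\sum_j\CD_j\Vert_2^2$. Thus
$$
\Big\Vert\sum_j\CD_j\Big\Vert_2^2\leq48J+16J^2E_{r-1}+32J^2\delta .
$$
Together with \eqref{E:energy} and the Cauchy-Schwarz inequality, this proves \eqref{E:rec}.
\end{proof}

\begin{lemma}[Control by the box norm of a weight]\label{L:box}
Let $n_1,\ldots,n_{r+1}$ be independent finitely supported random integers, let $n_0\in\Z$, and let $u(n_1,\ldots,n_{r+1})$ be $1$-bounded. Then
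$$
\norm{\E\, u(n_1,\ldots,n_{r+1})\,v(n_0+n_1+\cdots+n_{r+1})}_{L^2(\mu)}^2\leq\norm{u}_\square .
$$
\end{lemma}

\begin{proof}
Let $f_0$ be the complex conjugate of the function inside the norm, so that $|f_0|\leq1$. The left side equals $\E\,u\int f_0\cdot v(n_0+\cdots+n_{r+1})\,d\mu$. Compose the integrand with $T_1^{-n_1}\cdots T_r^{-n_r}$. For $i\in[r]$, the factor containing $f_i$ then does not depend on $n_i$, and the factor containing $f_0$ does not depend on $n_{r+1}$. Now apply \eqref{E:box} at each point of $X$.
\end{proof}

The next lemma is a standard random selection argument (compare \cite{FLW12}).

\begin{lemma}[From weights to sets]\label{L:sets}
Let $u\colon\N\to[0,1]$ satisfy $U(N):=\sum_{n\leq N}u(n)\geq N/\log N$ for large $N$. Let $\xi_1,\xi_2,\ldots$ be independent and uniform in $[0,1]$, and put $E:=\{n\colon\xi_n<u(n)\}$. Almost surely $|E\cap[N]|\sim U(N)$, and
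$$
\frac1{U(N)}\sum_{n\leq N}({\bf 1}_E(n)-u(n))\,v(n)\to0\quad\text{in } L^2(\mu)
$$
for all $r$, all commuting $T_1,\ldots,T_r$, and all bounded $f_1,\ldots,f_r$. The same holds with any nilsequence in place of $v$.
\end{lemma}

\begin{proof}
Fix $r$ and put $z:=({\bf 1}_E-u){\bf 1}_{[N]}$, extended by zero to $\Z$. If $n_1,\ldots,n_{r+1}$ are independent and uniform in $[N]$, then $\sum_nz(n)v(n)=\sum_{n_0}\E\,(zv)(n_0+\cdots+n_{r+1})$, and at most $(r+2)N$ values of $n_0$ contribute. By Lemma~\ref{L:box}, the $L^2$ norm of this sum is at most
$$
H_N:=\sum_{n_0}\norm{z(n_0+n_1+\cdots+n_{r+1})}_\square^{1/2},
$$
which does not depend on the transformations or the functions. A product of values of $z$ at distinct points has mean zero, and two given vertices of the cube in the box norm coincide with probability at most $1/N$. So the expected value of each $\norm{\cdot}_\square^{2^{r+1}}$ is at most $4^{r+1}/N$, and $H_N$ has expectation $O_r(N^{1-2^{-r-2}})$.

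Along $N=j^{B}$ with $B:=2^{r+3}$, the expectations of $H_N\log N/N$ are summable, so these quantities tend to zero almost surely. Consecutive values of $j^B$ differ by $o(N/\log N)$, which gives the claim for all $N$. Constant functions give $|E\cap[N]|\sim U(N)$, and (N2) gives the statement about nilsequences.
\end{proof}

Lastly, we need a finite form of the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FuK85}. For $\beta\subset[J]$ we write $n_\beta:=\sum_{j\in\beta}n_j$.

\begin{lemma}[Recurrence along finite sums]\label{L:IP}
Let $\mu(A)>0$ and $\phi(n):=\mu(A\cap T_1^{-n}A\cap\cdots\cap T_r^{-n}A)$. There are $J\in\N$ and $c>0$ such that for all $n_1,\ldots,n_J\in\Z$, some non-empty $\beta\subset[J]$ has $\phi(n_\beta)\geq c$.
\end{lemma}

\begin{proof}
By the density Hales-Jewett theorem \cite{FuK91}, there is $J$ such that every subset of $\{0,\ldots,r\}^J$ of density at least $\mu(A)/2$ contains a combinatorial line. Let $T_0$ be the identity, and for $w\in\{0,\ldots,r\}^J$ put $A_w:=T_{w_1}^{-n_1}\cdots T_{w_J}^{-n_J}A$. The points that belong to $A_w$ for a proportion at least $\mu(A)/2$ of the words $w$ have measure at least $\mu(A)/2$. As there are at most $(r+2)^J$ lines, along one of them the intersection of the sets $A_w$ has measure at least $c:=\mu(A)(r+2)^{-J}/2$. This measure is $\phi(n_\beta)$, where $\beta$ is the set of variable positions of the line.
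\end{proof}

\section{Proof of Theorem~\ref{T:key}}

\subsection{A nested coupling}\label{SS:coupling}
Let $J,i_0\in\N$. For $i>i_0$, choose $s_i$ uniformly and independently from $[2^i]$. For $j\in[J]$, let $s_i^{(j)}\in[2^i]$ be congruent to $s_i+j$ modulo $2^i$. For each fixed $j$, the variables $s_i^{(j)}$ are again independent and uniform. The event
$$
\Omega:=\{s_i\leq2^i-J\text{ for all } i>i_0\}
$$
has probability at least $1-J2^{-i_0}$. On $\Omega$ we have $s_i^{(j)}=s_i+j$, and so
\begin{equation}\label{E:ratio}
R_i(s_i^{(j)})\leq2^{-i}R_i(s_i^{(j')})\quad\text{for } j<j' \text{ and } i>i_0 .
\end{equation}
Translating the uniform measure on $[0,R)$ by $d$ changes it by at most $2|d|/R$ in $\norm{\cdot}_1$. So on $\Omega$ the following holds for $j<j'$.
\begin{quote}
$(*)$ Let $\nu$ be the law of $\sum_{i>i_0}d_iQ_i$, where the digits are independent and only finitely many are non-zero. Let $n=\sum_{i>i_0}e_iQ_i$ with $0\leq e_i<R_i(s_i^{(j)})$. If $d_i$ is uniform in $[0,R_i(s_i^{(j')}))$ whenever $e_i\neq0$, then $\norm{\nu(\cdot+n)-\nu}_1\leq2^{1-i_0}$.
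\end{quote}

\subsection{Convergence}
We may assume that the functions are $1$-bounded. If (i) fails, then there is $\varepsilon>0$ such that for every $i'$, two of the functions $\rho_{i,t}(v)$ with $i>i'$ are at distance at least $2\varepsilon$. Given $J\geq2$ and $i_0$, we can then choose successively $i_0<i_1<\cdots<i_J$ and $t_1,\ldots,t_J$ with
\begin{equation}\label{E:far}
\norm{\rho_{i_{j+1},t_{j+1}}(v)-\rho_{i_j,t_j}(v)}_2\geq\varepsilon\quad\text{for } j<J .
\end{equation}

The measure $\kappa_i$ conditioned on $[0,t)$ is a mixture of the uniform measures on the intervals $[0,\min(t,R_i(s)))$, with weights proportional to $\min(t,R_i(s))/R_i(s)$. These weights are non-increasing in $s$, so the distribution they define is stochastically dominated by the uniform distribution on $[2^i]$. Consequently, for each $j$ we can define a random integer $L_j\leq R_{i_j}(s_{i_j}^{(j)})$, independent of the $s_i$ with $i\neq i_j$, such that a uniform element of $[0,L_j)$ has law $\kappa_{i_j}$ conditioned on $[0,t_j)$.

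Given these random choices, let $\nu_j$ be the law of $\sum_{i_0<i\leq i_j}d_iQ_i$, where the digits are independent, $d_i$ is uniform in $[0,R_i(s_i^{(j)}))$ for $i<i_j$, and $d_{i_j}$ is uniform in $[0,L_j)$. Then
$$
\rho_{i_j,t_j}=\rho_{i_0}*\E\nu_j ,
$$
and by $(*)$ the measures $\nu_1,\ldots,\nu_J$ are $2^{1-i_0}$-nested on $\Omega$. For each $n_0$ in the support of $\rho_{i_0}$, apply Lemma~\ref{L:jumps} to the functions $T_1^{n_0}f_1,\ldots,T_r^{n_0}f_r$. Averaging over $n_0$ and over the random choices, and using \eqref{E:far}, we get
$$
\varepsilon/2\leq C(r)\,(J^{-1}+2^{1-i_0})^{4^{-r}}+2J2^{-i_0} .
$$
This is false if we first take $J$ large and then $i_0$ large. So (i) holds.

\subsection{Recurrence}
Let $\phi,J,c$ be as in Lemma~\ref{L:IP}. For $i>i_0$, let $\tau$ be the law of $\sum_{i_0<h\leq i}d_hQ_h$ with independent digits $d_h$ of law $\kappa_h$. Let $\nu_j$ be the law of the same sum when $d_h$ is uniform in $[0,R_h(s_h^{(j)}))$, so that $\E\nu_j=\tau$.

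Given the $s_h$, choose $n_1,\ldots,n_J$ independently with laws $\nu_1,\ldots,\nu_J$. By $(*)$, on $\Omega$ the law of $n_\beta$ is within $J2^{1-i_0}$ of $\nu_{\max\beta}$. Hence
$$
c\leq\sum_{\emptyset\neq\beta\subset[J]}\E\,\phi(n_\beta)\leq2^J\big(\tau(\phi)+3J2^{-i_0}\big).
$$
For a suitable $i_0$ we obtain $\tau(\phi)\geq2^{-J-1}c$ for all $i>i_0$. Since $\rho_i(\phi)\geq\kappa_1(0)\cdots\kappa_{i_0}(0)\,\tau(\phi)$, and the limit exists by (i), this proves (ii). \qed

\section{Construction of the phases, the weight, and the system}\label{S:construction}

\subsection{Parameters}
Fix $\ell\geq2$ and $\omega$ as in Theorem~\ref{T:main}, and put
$$
\omega_1(N):=\min\Big(\log N,\ \inf_{n\geq\sqrt N}\omega(n)\Big).
$$
This function is non-decreasing and tends to infinity. With $C_k$ as in Lemma~\ref{L:net}, let $K_k:=\ell C_k+1$. Split $\N$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_k|=\ell K_k$, and split each $I_k$ into consecutive intervals $I_{k,1},\ldots,I_{k,\ell}$ of length $K_k$. Let
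$$
c_i:=\ell\,2^{i+1+i2^i},\qquad \delta_i:=\frac1{2\,i!}\prod_{j\leq i}\frac1{2c_j} .
$$
All of this is fixed before we choose the primes $p_1,p_2,\ldots$ below. Given the primes, we use the notation of Section~\ref{SS:key} with
$$
P_i:=p_k\ \text{ for } i\in I_k,\qquad M_i:=c_iP_i=2^{i+1}\ell R_i,\qquad Q_1:=1,\qquad Q_{i+1}:=M_iQ_i+1 .
$$
The primes are chosen one at a time. Each is taken so large that Lemma~\ref{L:forms} below applies and
\begin{equation}\label{E:primes}
p_k\geq2\ell k^2,\qquad p_k\geq(Q_{\min I_k})^k,\qquad \omega_1(p_k)\geq k/\delta_{\max I_{k+1}} .
\end{equation}

Let $D$ be the set of finite sums $n=\sum_id_iQ_i$ with $0\leq d_i<R_i$. Since $\sum_{j<i}d_jQ_j<Q_i$, the digit sequence $d(n)=(d_i(n))$ is determined by $n$. The last non-zero digit of $n$ has index $i$ exactly when $Q_i\leq n<Q_{i+1}$. Every $R_i(s)$ is a multiple of $P_i$, so a digit with law $\kappa_i$ is uniformly distributed modulo $P_i$.

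\subsection{The phases}
For each $k$ we choose an $\ell$-linear form $q_k$ on $\Z^{I_{k,1}}\times\cdots\times\Z^{I_{k,\ell}}$, with coefficients in $[0,p_k)$. For a sequence of integers $d=(d_i)$ and for $n\in D$, we put
$$
\theta_k(d):=\frac{q_k(d|_{I_{k,1}},\ldots,d|_{I_{k,\ell}})}{p_k},\qquad \theta(n):=\sum_k\theta_k(d(n)).
$$

\begin{lemma}[Choice of the forms]\label{L:forms}
Suppose that $p_j$ and $q_j$ have been chosen for $j<k$. If the prime $p_k$ is large enough, there is a non-zero form $q_k$ such that
$$
|\rho_{\max I_k}(e(m\theta)\,\psi)|\leq2/k\quad\text{for all }\psi\in\CF_k\text{ and }1\leq|m|\leq k .
$$
\end{lemma}

\begin{proof}
Write $p:=p_k$, $K:=K_k$, and $i:=\max I_k$. The measure $\rho_i$ is supported on $[0,Q_{i+1})$, and $Q_{i+1}\leq Bp^{\ell K}$ for some $B$ that does not depend on $p$. There are $p^{K^\ell}$ possible forms.

Fix $m$ and a $1$-bounded sequence $\psi$. By \eqref{E:bias}, the functions $e(m\theta)$ arising from two different forms have inner product at most $\ell/p\leq1/(2k^2)$ in absolute value in $L^2(\rho_i)$. Suppose that $h$ of the forms satisfy $|\rho_i(e(m\theta)\psi)|\geq1/k$. Adding up the corresponding functions with suitable unimodular coefficients gives $h^2/k^2\leq h+h^2/(2k^2)$, so $h\leq2k^2$.

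Now let $m$ vary, and let $\psi$ range over the set given by Lemma~\ref{L:net}(ii) for $N=Q_{i+1}$. In total we exclude at most $4k^3B^{C_k}p^{\ell KC_k}$ forms. Since $K^\ell\geq K^2>\ell KC_k$, a non-zero form remains when $p$ is large.
\end{proof}

We call $v$ a \emph{test sequence} if it is a nilsequence, or if it has the form $T_1^nf_1\cdots T_{\ell-1}^nf_{\ell-1}$ with commuting transformations and bounded functions. In the second case limits are taken in $L^2(\mu)$. By Theorem~\ref{T:key} and (N2), the limit
$$
\Lambda(v):=\lim_{i\to\infty}\rho_{i,t}(v)
$$
exists, uniformly in $t$, for every test sequence. We use the same notation for products of any number of commuting transformations.

\begin{proposition}[Independence from test sequences]\label{P:indep}
If $h\in C(\T)$ and $v$ is a test sequence, then $\rho_{i,t}(h(\ell!\,\theta)\,v)\to\Lambda(v)\int_\T h$ as $i\to\infty$, uniformly in $t$.
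\end{proposition}

\begin{proof}
After approximating $h$ by trigonometric polynomials, it suffices to show that $\rho_{i,t}(e(m\theta)v)\to0$ uniformly in $t$, for each fixed $m\neq0$. Let $k$ be the largest index with $\max I_k<i$. Then $k\to\infty$ with $i$, and we may assume that $k\geq|m|$.

Suppose first that $v$ is a nilsequence. By Lemma~\ref{L:net}(i), we may assume that $v\in\CF_k$ for all large $k$. Write $n=n'+n''$, where $n'$ carries the digits with index at most $\max I_k$ and $n''$ carries the others. Under $\rho_{i,t}$ the two parts are independent, $n'$ has law $\rho_{\max I_k}$, and $\theta(n)=\theta(n')+\theta(n'')$. For fixed $n''$, the sequence $v(\cdot+n'')$ belongs to $\CF_k$. So Lemma~\ref{L:forms} bounds the average by $2/k$.

Suppose next that $v$ is a product of $\ell-1$ terms, with $1$-bounded functions. Condition on the digits outside $I_k$, and write $n=n_0+n_1+\cdots+n_\ell$, where $n_j$ carries the digits in $I_{k,j}$ and $n_0$ is fixed. Up to a constant factor, $e(m\theta(n))$ equals $u(n_1,\ldots,n_\ell):=e(m\theta_k(d(n)))$. By multilinearity, $\norm{u}_\square^{2^\ell}$ is the average of $e(mq_k/p_k)$ over the differences of two independent copies of the digit vectors. These differences are independent and uniform modulo $p_k$, so \eqref{E:bias} gives $\norm{u}_\square^{2^\ell}\leq\ell/p_k$. Lemma~\ref{L:box} with $r=\ell-1$ completes the proof.
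\end{proof}

\subsection{The weight}
We now join the measures $\rho_i$ into a single bounded weight. Let
$$
V_i:=\frac1{i!\,\kappa_1(0)\cdots\kappa_i(0)},\qquad w(n):=V_i\,\rho_i(n)\ \text{ for } n\in[Q_i,Q_{i+1}),\qquad W(N):=\sum_{n\leq N}w(n).
$$
Each $\kappa_j$ is largest at $0$. So $w$ takes values in $[0,1]$, and it is supported on $D$.

\begin{lemma}[Initial segments]\label{L:weight}
Let $N\in[Q_i,Q_{i+1})$ and $t:=\min(\lfloor N/Q_i\rfloor,R_i)$. As $N\to\infty$:
\begin{enumerate}[(i)]
\item $W(Q_{i-1}-1)=o(W(Q_i-1))$;
\item up to errors of size $o(W(N))$ in $\norm{\cdot}_1$, the restrictions of $w$ to $[Q_{i-1},Q_i)$ and to $[Q_i,N]$ are non-negative multiples of $\rho_{i-1}$ and of $\rho_{i,t}$, respectively;
\item $W(N)\,\omega_1(N)/N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa_i(0)\leq1/R_i(1)=2^{-i}/P_i$, and hence $V_i/V_{i-1}\geq2^i/i$. On $[Q_i,Q_{i+1})$ the weight has mass $V_i(1-\kappa_i(0))$. Therefore $W(Q_i-1)\sim V_{i-1}$, which gives (i) and the first part of (ii).

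Every interval $[dQ_i,(d+1)Q_i)$ has mass at most $V_i\kappa_i(0)=V_{i-1}/i$ for the measure $V_i\rho_i$. Apart from the two intervals with $d=0$ and $d=t$, the restriction of $w$ to $[Q_i,N]$ agrees with $V_i\,\kappa_i([0,t))\,\rho_{i,t}$. This proves (ii).

Since $\kappa_i$ is constant on $[0,P_i)$, for large $N$ we also get
$$
W(N)\geq\tfrac12V_i\,\kappa_i([0,t))\geq\frac{P_1\cdots P_{i-1}}{2\,i!}\,\min(t,P_i).
$$
From $Q_{j+1}\leq2c_jP_jQ_j$ we have $P_1\cdots P_{i-1}\geq Q_i\prod_{j<i}(2c_j)^{-1}$ and $\min(t,P_i)\geq N/(2c_iQ_i)$. Thus $W(N)\geq\delta_iN$. If $i\in I_{k+1}$, then $N\geq p_k$, and \eqref{E:primes} gives $\delta_i\,\omega_1(N)\geq k$. This proves (iii).
\end{proof}

\subsection{The system}\label{SS:system}
We first build a rank one transformation $S$, using a spacer in the manner of Chacon \cite{Ch69}. Tower $1$ is a single interval. To form tower $i+1$, cut tower $i$ into $M_i$ columns of equal width, number them $0,\ldots,M_i-1$, and stack them in this order, with one new level inserted just below column $M_i/2$. Tower $i$ has height $Q_i$. The total measure is finite, and after normalizing it we obtain an ergodic system $(Y,m_Y,S)$.

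Let $Y_i$ be the union of the levels of tower $i$. For $y\in Y_i$, let $d_i(y)$ be the number of the column that contains $y$, and put $d_i(y):=0$ for $y\notin Y_i$. On $Y_i$, the digits $d_j(y)$ with $j\geq i$ are independent and uniform in $[0,M_j)$. For almost every $y$, the sequences $d(y)$ and $d(Sy)$ differ in finitely many places. So we can define a transformation of $X:=Y\times\T$, preserving the product measure $\mu$, by
$$
T(y,z):=(Sy,\,z+\sigma_1(y)),\qquad \sigma_n(y):=\sum_k\big(\theta_k(d(S^ny))-\theta_k(d(y))\big).
$$
By telescoping, $T^n(y,z)=(S^ny,\,z+\sigma_n(y))$.

Let $Y'$ be the set of $y\in Y_1$ such that
$$
d_i(y)\in[0,M_i/2-\ell R_i)\cup[M_i/2,M_i-\ell R_i)\quad\text{for every } i .
$$
Then $m_Y(Y')=m_Y(Y_1)\prod_i(1-2^{-i})>0$.

\begin{proposition}[Realizing the phase]\label{P:realize}
For almost every $y\in Y'$ and all $z\in\T$ and $n\in D$, the second coordinates $z_j$ of the points $T^{jn}(y,z)$ satisfy
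$$
\sum_{j=0}^\ell(-1)^{\ell-j}\binom\ell j z_j=\ell!\,\theta(n)\pmod 1 .
$$
\end{proposition}

\begin{proof}
A point $y\in Y_1$ lies in tower $I+1$ at height $\sum_{i\leq I}\big(d_i(y)Q_i+{\bf 1}_{d_i(y)\geq M_i/2}\big)$. For $y\in Y'$ and $0\leq j\leq\ell$, the numbers $d_i(y)$ and $d_i(y)+jd_i(n)$ lie in the same half of $[0,M_i)$. It follows that
\begin{equation}\label{E:nocarry}
S^{jn}y\in Y_1\quad\text{and}\quad d(S^{jn}y)=d(y)+j\,d(n).
\end{equation}
By multilinearity, $\sigma_{jn}(y)$ is then given for $0\leq j\leq\ell$ by a polynomial in $j$ of degree at most $\ell$, in which $j^\ell$ has coefficient $\theta(n)$. Its $\ell$-th difference is $\ell!\,\theta(n)$.
\end{proof}

\begin{proposition}\label{P:wm}
The system $(X,\mu,T)$ is weakly mixing.
\end{proposition}

\begin{proof}
Expanding an eigenfunction in a Fourier series in $z$, we see that it suffices to consider eigenfunctions of the form $u(y)e(mz)$. Let $\lambda$ be the eigenvalue. As $S$ is ergodic, we may assume that $|u|=1$. We have
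\begin{equation}\label{E:eigen}
u(S^ny)\,e(m\sigma_n(y))=\lambda^nu(y).
\end{equation}
The function $u$ is approximated in $L^2$ by functions that are constant on the levels of tower $i$. Hence, if $y$ and $S^{n_i}y$ lie in the same level of tower $i$ for all $y$ in a set $E_i$, then $\norm{{\bf 1}_{E_i}(u\circ S^{n_i}-u)}_2\to0$.

Take $n_i:=Q_i$ and $E_i:=\{y\in Y_i\colon d_i(y)\neq M_i/2-1,\ M_i-1\}$, so that $m_Y(E_i)\to1$. Then \eqref{E:eigen} gives
\begin{equation}\label{E:const}
\norm{e(m\sigma_{Q_i})-\lambda^{Q_i}}_2\to0 .
\end{equation}
On $E_i$, the map $S^{Q_i}$ increases $d_i$ by one and leaves the other digits unchanged. Since $q_k\neq0$, there is $i\in I_{k,1}$ such that substituting the $i$-th basis vector in the first argument of $q_k$ leaves an $(\ell-1)$-linear form $q'$ that is non-zero modulo $p_k$. For this $i$, on $E_i$ we have $\sigma_{Q_i}=q'(d|_{I_{k,2}},\ldots,d|_{I_{k,\ell}})/p_k$, and on $Y_i$ these digits are independent and uniform modulo $p_k$. If $m\neq0$, then \eqref{E:bias} shows that the integral of $e(m\sigma_{Q_i})$ tends to zero as $k\to\infty$, contradicting \eqref{E:const}. So $m=0$ and $\lambda^{Q_i}\to1$.

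Now take $n_i:=M_iQ_i/2+1$ and $E_i:=\{y\in Y_i\colon d_i(y)<M_i/2\}$, whose measure tends to $1/2$. We get $\lambda^{n_i}\to1$. Since $2n_i=Q_{i+1}+1$, it follows that $\lambda=1$. Thus $u$ is constant.
\end{proof}

\begin{remark}
Let $f$ be $1$ on $\{y\in Y_1\colon d_1(y)<M_1/2\}$, $-1$ on the rest of $Y_1$, and $0$ elsewhere. Then $\int f\,dm_Y=0$, while \eqref{E:nocarry} gives $\int{\bf 1}_{Y'}f\cdot S^nf\,dm_Y=m_Y(Y')$ for all $n\in D$. As $S$ is weakly mixing, no sequence with values in $D$ is good for seminorm control in the sense of \cite{FK}. By the spectral theorem, every such sequence also fails to be equidistributed for some irrational rotations of the circle.
\end{remark}

\section{Proofs of Theorems~\ref{T:main} and \ref{T:pair} and Proposition~\ref{P:linear}}

\subsection{Proof of Theorems~\ref{T:main} and \ref{T:pair}}
Let $h_0\colon\T\to[0,1]$ be continuous and supported in the arc $[1/8,3/8]$, with $\eta:=\int h_0>0$. Put $h_1(z):=h_0(-z)$, and define
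$$
u(n):=w(n)\,h_{i\bmod2}(\ell!\,\theta(n))\quad\text{for } n\in D\cap[Q_i,Q_{i+1}),
$$
with $u(n):=0$ off $D$. Let $U(N):=\sum_{n\leq N}u(n)$. By Lemma~\ref{L:weight} and Theorem~\ref{T:key},
\begin{equation}\label{E:wlim}
\frac1{W(N)}\sum_{n\leq N}w(n)v(n)\to\Lambda(v)
\end{equation}
whenever $v$ is a nilsequence or a product $T_1^nf_1\cdots T_r^nf_r$, for any $r$. By Lemma~\ref{L:weight} and Proposition~\ref{P:indep},
\begin{equation}\label{E:ulim}
\frac1{W(N)}\sum_{n\leq N}u(n)v(n)\to\eta\,\Lambda(v)
\end{equation}
for every test sequence $v$. In particular $U(N)\sim\eta W(N)$.

By Lemma~\ref{L:weight}(iii), both weights satisfy the hypothesis of Lemma~\ref{L:sets}. Applying that lemma to both, with the same variables $\xi_n$, we obtain sets $E_a\subset E_b\subset D$ that correspond to $u$ and $w$. Let $a$ and $b$ be their increasing enumerations. Then $E_a$ has relative density $\eta$ in $E_b$.

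\smallskip
\noindent\textbf{Growth.} For large $N$ we have $|E_a\cap[N]|\geq N/\omega_1(N)$. Taking $N=a(n)$ gives $a(n)\leq n\,\omega_1(a(n))$. Since $\omega_1\leq\log$, this implies $a(n)\leq n^2$ for large $n$, and then $\omega_1(a(n))\leq\omega(n)$. So $a(n)\leq n\,\omega(n)$.

\smallskip
\noindent\textbf{Convergence.} By Lemma~\ref{L:sets} and \eqref{E:wlim}, the averages of $v(b(n))$ converge to $\Lambda(v)$ for all nilsequences and all products of commuting transformations. With Theorem~\ref{T:key}(ii), this proves Theorem~\ref{T:pair}(i). By \eqref{E:ulim}, the averages of $v(a(n))$ converge to the same limit $\Lambda(v)$ for every test sequence. This proves Theorem~\ref{T:main}(i) and (ii) and Theorem~\ref{T:pair}(ii).

\smallskip
\noindent\textbf{Divergence.} On the weakly mixing system of Section~\ref{SS:system}, let
$$
f_0(y,z):={\bf 1}_{Y'}(y)\,e((-1)^\ell z),\qquad f_j(y,z):=e\Big((-1)^{\ell-j}\binom\ell jz\Big)\quad\text{for } j\in[\ell].
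$$
By Proposition~\ref{P:realize},
$$
\int f_0\cdot T^nf_1\cdots T^{\ell n}f_\ell\,d\mu=m_Y(Y')\,e(\ell!\,\theta(n))\quad\text{for } n\in D .
$$
For $n\in E_a\cap[Q_i,Q_{i+1})$, the imaginary part of $e(\ell!\,\theta(n))$ is at least $1/\sqrt2$ when $i$ is even and at most $-1/\sqrt2$ when $i$ is odd. By Lemma~\ref{L:weight}(i) and the relation $|E_a\cap[N]|\sim\eta W(N)$, these $n$ make up a proportion $1-o(1)$ of $E_a\cap[1,Q_{i+1})$. Hence the integrals of \eqref{E:AP} against $f_0$ diverge. This proves Theorem~\ref{T:main}(iii).

\smallskip
\noindent\textbf{Failure of recurrence.} Let $A:=Y'\times\{z\colon\norm z<2^{-\ell-3}\}$. If $n\in D$ and $A\cap T^{-n}A\cap\cdots\cap T^{-\ell n}A$ has positive measure, then Proposition~\ref{P:realize} gives $\norm{\ell!\,\theta(n)}<1/8$. No element of $E_a$ satisfies this, which proves Theorem~\ref{T:pair}(iv).

\smallskip
\noindent\textbf{Equidistribution.} It remains to identify $\Lambda$ for the nilsequences in Theorem~\ref{T:pair}(iii). Let $\alpha\notin\Z$ be rational. Consecutive $Q_j$ are coprime, so $Q_j\alpha\notin\Z$ for infinitely many $j$. For these $j$, summing a geometric series gives $|\sum_d\kappa_j(d)e(dQ_j\alpha)|=O_\alpha(1/P_j)$. The average of $e(n\alpha)$ under $\rho_i$ is the product of such sums over $j\leq i$, so it tends to zero.

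Finally, let $g$ be Diophantine, $\psi(n)=F(g^nx)$, and $\varepsilon>0$. For $i=\min I_k$, the number $\rho_i(\psi)$ is a convex combination of averages $\E_{d\in[0,R)}F((g^{Q_i})^dx')$, with $x'\in G/\Gamma$ and $R\geq p_k\geq Q_i^k$. If one of them differs from $\int F\,dm_X$ by more than $\varepsilon$, then (N3) gives $\norm{Q_i\chi(g)}\leq CQ_i^{-k}$ for a character $\chi$ in a fixed finite set. Since $g$ is Diophantine, this is impossible for large $k$. Hence $\Lambda(\psi)=\int F\,dm_X$. \qed

\subsection{Proof of Proposition~\ref{P:linear}}
By ergodic decomposition, we may assume that the system is ergodic. We may also assume that $k_1,\ldots,k_\ell$ are distinct and non-zero. If $E$ is the range of $a$, the averages in question equal
$$
\frac{a(N)}N\cdot\frac1{a(N)}\sum_{n\leq a(N)}{\bf 1}_E(n)\,T^{k_1n}f_1\cdots T^{k_\ell n}f_\ell ,
$$
and the first factor is bounded. By \cite[Lemma~5.6]{FK}, the square of the $L^2$ norm of the weighted average is at most the $L^2$ norm of the unweighted average of the functions $f_j\otimes\overline{f_j}$ in the product system. The latter tends to zero if some $f_j\otimes\overline{f_j}$ has vanishing Gowers-Host-Kra seminorm of degree $\ell$ \cite[Theorem~8]{Le05b}, and this happens when $f_j$ is orthogonal to the Host-Kra factor $\mathcal Z_\ell$.

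We may therefore replace every $f_j$ by its projection on $\mathcal Z_\ell$, which is an inverse limit of $\ell$-step nilsystems \cite{HK05}. By approximation, it suffices to treat continuous functions on an $\ell$-step nilsystem. In that case $n\mapsto\prod_jf_j(T^{k_jn}x)$ is an $\ell$-step nilsequence for every $x$. So the averages converge everywhere, and hence in the mean. \qed

\end{document}
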